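\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,bm,cite}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\tilde n}
\newcommand{\dd}{\mathrm d}
\newcommand{\ul}{\underline}
\newcommand{\B}{\mathrm B}
\newcommand{\Li}{\mathop{\mathrm{Li}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\allowdisplaybreaks

\begin{document}

\title{Renormalon chains in the correlator of two nonlocal quark currents:
full dependence on both Bjorken fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlator of two nonlocal leading-twist quark currents is obtained in massless QCD
to all orders of the large-$n_f$ (large-$\beta_0$) expansion, as a distribution in both
Bjorken fractions $x$ and $y$. Vector and tensor currents are treated together.
Previously, this distribution was known with at most one fermion loop, and the all-order
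result required a local vector current at one of the vertices. The generating functions
contain one nontrivial function, an integral of the Legendre function $Q_u$. We evaluate
all two-fold Mellin moments in closed form and determine the large-order behavior.
Infrared renormalons are absent for $x\ne y$. In every moment the pole at $u=1$ cancels,
and the residue at $u=2$ is given by a simple bilinear form.
\end{abstract}

\noindent PACS: 11.15.Pg; 12.38.Bx; 12.38.Cy

\section*{Introduction}

The object of this paper is the $\overline{\text{MS}}$ correlator of two nonlocal
nonsinglet currents in massless QCD,\footnote{We use $a_s=\alpha_s/(4\pi)$,
$\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, $D=4-2\ep$, and $\bar x=1-x$. An underlined
argument denotes a Mellin moment, $f(\ul N)=\int_0^1\dd x\,x^Nf(x)$. The symbols $\B$,
$\B_x$, and $(a)_k$ stand for the beta function, the incomplete beta function, and the
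Pochhammer symbol.}
\begin{equation}\label{def}
i\!\int\!\dd^D\eta\,e^{ip\eta}\langle0|\mathrm T\,J_X^\dagger(\eta;x)J_X(0;y)|0\rangle
=\frac{N_c}{\pi^2}\Bigl[\Pi_{\rm LO}(x,y;L)+a_sC_F\sum_{n\geqslant0}A^n\,\Pi^X_n(x,y;L)+\dots\Bigr].
\end{equation}
Here $L=\ln(-p^2/\mu^2)$ and $A=\frac43a_sT_Fn_f$, and the dots stand for terms with lower
powers of $n_f$. The coefficient $\Pi_n^X$ comes from the two-loop graphs whose gluon line
carries a chain of $n$ fermion loops. The large-$\beta_0$ approximation is the
substitution $A\to-a_s\beta_0$. The currents are specified by their moments,
\begin{equation}
J_X(\eta;\ul N)=\bar\psi_1(\eta)\,\Gamma_X\,(i\nn\nabla)^N\psi_2(\eta),\qquad
\Gamma_V=\slashed{\nn},\qquad \Gamma_T=\slashed{\nn}\slashed e,
\end{equation}
where $\psi_{1,2}$ have different flavors, $\nn^2=0$, $\nn p=1$, and $e$ is a unit
spacelike vector orthogonal to $\nn$ and $p$. With an anticommuting $\gamma_5$ the axial
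correlator equals the vector one, so $X=V,T$ cover all nonsinglet operators of twist two.

QCD sum rules (SR) for meson distribution amplitudes (DA) involve only the $L$-dependent
part of \eqref{def}. We therefore work with $\dot\Pi=\dd\Pi/\dd L$. In both channels
$\dot\Pi_{\rm LO}=-\frac12x\bar x\,\delta(x-y)$.

Mikhailov and Volchanskiy \cite{MV23a} found the integral $\Pi^V_n(x,\ul0;L)$ for all $n$,
which extends the large-$n_f$ Adler function \cite{Broadhurst,Beneke}. They applied it to
the pion and $\rho_\parallel$ DAs in \cite{MV23b,MV26}; the two-variable problem was
deferred in \cite{MV23b}. The dependence on both fractions has been calculated for $n=0$
\cite{MR,MV21} and $n=1$ \cite{MV21}, and several low moments are known completely at three
loops \cite{Gracey09}. The scalar two-loop ``kite'' integral with two composite vertices
was evaluated in \cite{MV19}. From that work we borrow the idea of reducing the
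$\alpha$-representation to a function of a conformal ratio.

We derive $\Pi_n^X(x,y;L)$ for every $n$ in both channels (Sec.~\ref{sec:gf}). To our
knowledge, it has not been obtained before for any $n\geqslant2$. In Sec.~\ref{sec:mom} we
recover the result of \cite{MV23a} as a special case, find its tensor counterpart, and
calculate the correlators of local operators with arbitrary numbers of derivatives. The
renormalons are discussed in Sec.~\ref{sec:ren}.

\section{The generating functions for the correlator $\Pi^X_n(x,y;L)$}\label{sec:gf}

For $0<x,y<1$ we set
\begin{equation}
\Delta=|x-y|,\quad w=\min(x\bar y,y\bar x),\quad z=\frac{w}{w+\Delta},\quad
\chi=\frac{1+z}{1-z},\quad \omega=\frac{w}{y\bar y}.
\end{equation}
All distributions act on polynomials $f(x)g(y)$. The plus distribution $[k(x,y)]_+$ acts
as $\iint k(x,y)[f(x)-f(y)]g(y)$, and $\hat{\mathbf P}k(x,y)=k(x,y)+k(y,x)$.

Our main result is that $\Pi_n^X=\Pi_n'^X+\Pi_n''^X$, with an exponential generating
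function for the first part and an ordinary one for the second:
\begin{align}
\sum_{n\geqslant0}\frac{(-u)^n}{n!}\,\dot\Pi_n'^X(x,y;L)
&=-\frac12e^{u(5/3-L)}\,\mathcal B_X(x,y;u)+\frac1u\,V_X(x,y;0)\,y\bar y,\label{GF1}\\
\sum_{n\geqslant0}A^n\,\dot\Pi_n''^X(x,y;L)
&=-\frac1{2A}\int_0^A\frac{\dd a}{a}\,\hat{\mathbf P}
\left\{\left[\frac{V_X(x,y;a)}{h_1(a)}-V_X(x,y;0)\right]y\bar y\right\}.\label{GF2}
\end{align}
The Borel image in \eqref{GF1} is
\begin{gather}
\mathcal B_X(x,y;u)=E_u+\delta_{XV}E_{u-1}+\frac4u\left[\frac{w}{\Delta^{1+u}}\right]_+
-\frac{2x\bar x\,(x^{-u}+\bar x^{-u})}{u(1-u)(2-u)}\,\delta(x-y),\label{B}\\
E_u(x,y)=\Delta^{-u}\,\Phi_u,\qquad
\Phi_u=2(\chi^2-1)\int_1^\infty\frac{Q_u(\xi)\,\dd\xi}{(\xi+\chi)^2},\label{E}
\end{gather}
where $Q_u$ is the Legendre function of the second kind. The integral converges for
$\Re u>-1$ and is continued analytically elsewhere. The remaining ingredients are
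\begin{gather}
V_X(x,y;a)=2c_X(a)\,\omega^{1-a}+2\left[\frac{\omega^{1-a}}{\Delta}\right]_+
-\frac{2(1-a)}{2-a}\,\delta(x-y),\label{V}\\
c_V(a)=1-a,\qquad c_T(a)=\frac{a^2}{1-a},\qquad
h_1(a)=6\,\B(2-a,2-a)\,\Gamma(1+a)\Gamma(1-a).
\end{gather}
The function $h_1$ and the generalized ERBL kernel $V_V$ \cite{Mikhailov98,GK} are the same
as in \cite{MV23a}. For large-$n_f$ anomalous dimensions of the tensor operators, see
\cite{Gracey03,VT}. The next two subsections derive \eqref{GF1} and \eqref{GF2}.

\subsection{The unrenormalized diagrams in $D$ dimensions}

We use Euclidean momenta with $p^2=\nn p=1$. By gauge invariance the longitudinal part of
the chain drops out. It is thus enough to take the gluon propagator
$\delta_{\mu\nu}/(q^2)^\lambda$ with $\lambda=1+s-\ep$; a chain of $k$ unsubtracted loops
has $s=(k+1)\ep$.

Up to factors shared with the one-loop graph, a quark line is $1/\slashed k$ and a current
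is $\Gamma_Xf(\nn k)$. The gluon couplings follow from $k\to k+g_s\mathcal A$. They are
$-g_s\gamma_\mu$ on a quark line and $g_s\nn_\mu\Gamma_X[f(x)-f(y)]/(x-y)$ at a current,
where $x$ and $y$ are the fractions on the two sides of the emission. Graphs with both
gluon ends on the currents vanish because $\nn^2=0$. We divide all traces by $-8$, which
makes the one-loop trace equal to $x\bar x$ in both channels.

We shall show that the one- and two-loop graphs add up to
\begin{equation}\label{bare}
\frac{N_c}{2\pi^2}\left\{e^{\ep(\gamma_E-L)}\Gamma(\ep)(x\bar x)^{1-\ep}\delta(x-y)
+a_sC_F\,e^{2\ep\gamma_E-(s+\ep)L}\,\frac{\Gamma(s+\ep)}{s\,\Gamma(\lambda)}\,G_X(\ep,s)\right\},
\end{equation}
where
\begin{align}
G_X(\ep,s)={}&s\,w^{-\ep}\Delta^{-s}\bigl[\Phi_s^{\ep}+c_X(\ep)\,\Delta\,\Phi^{\ep}_{s-1}\bigr]
+4\left[\frac{w^{1-\ep}}{\Delta^{1+s}}\right]_+\notag\\
&-2(1-\ep)\,\B(2-\ep,1-s)\,(x\bar x)^{1-\ep}(x^{-s}+\bar x^{-s})\,\delta(x-y),\label{G}\\
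\Phi_s^{\ep}={}&2(1-\ep)\,z\int_0^\infty\frac{t^{-\ep}\,\mathcal Q_s(t)\,\dd t}{(t+\bar z)^{2-\ep}},
\qquad \mathcal Q_s(t)=2Q_s(1+2/t).\label{Phie}
\end{align}
The substitution $\xi=1+2/t$ gives $\Phi^0_u=\Phi_u$.

\paragraph{Nested graphs.} Since $\nn^2=0$, Feynman parametrization gives
\begin{equation}\label{1loop}
\int\!\frac{\dd^Dk}{\pi^{D/2}}\frac{f(\nn k)}{(k^2)^{\nu_1}[(k-l)^2]^{\nu_2}}
=\frac{\Gamma(\nu_1+\nu_2-\frac D2)}{\Gamma(\nu_1)\Gamma(\nu_2)\,(l^2)^{\nu_1+\nu_2-D/2}}
\int_0^1\!\dd t\,t^{\frac D2-\nu_1-1}\,\bar t^{\,\frac D2-\nu_2-1}f(t\,\nn l).
\end{equation}
This yields the one-loop term of \eqref{bare}. The self-energy subgraph is
\[
-2(1-\ep)\,\B(2-\ep,1-s)\,\frac{\Gamma(s)}{\Gamma(\lambda)}\,\frac{\slashed k}{(k^2)^{s}}.
\]
Inserting it into either quark line and using \eqref{1loop} with $(\nu_1,\nu_2)=(1+s,1)$,
we get the last term of \eqref{G}.

If the gluon joins the current $f$ to the quark line, the trace is $2xy\bar y$, because
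$\Gamma_X\slashed k\slashed{\nn}=2(\nn k)\Gamma_X$. We apply \eqref{1loop} with indices
$(1,\lambda)$ and then $(1+s,1)$. The contribution to $G_X$ is the integral of
$2w^{1-\ep}\Delta^{-1-s}[f(x)-f(y)]g(y)$ over $x<y$. The antiquark line supplies the region
$x>y$. The sum is symmetric under $f\leftrightarrow g$, so the other current doubles it.
This is the second term of \eqref{G}.

\paragraph{The numerator of the exchange graph.} Let $k_1$ and $k_3=k_1-p$ be the quark
momenta at one current, and $k_2$ and $k_4=k_2-p$ those at the other. Then $\nn k_1=x$,
$\nn k_2=y$, and $q=k_1-k_2$. Boldface denotes components orthogonal to $p$ and $\nn$. With
$\langle\cdots\rangle=\frac14\mathrm{tr}(\cdots)$, the numerator is
\[
\mathcal N_X=-\tfrac12\langle Y_1\gamma_\mu Y_2\gamma_\mu\rangle,\qquad
Y_1=\slashed k_3\Gamma_X\slashed k_1,\quad Y_2=\slashed k_2\Gamma_X\slashed k_4 .
\]
The antisymmetrized part of rank $j$ obeys
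$\gamma_\mu Y^{(j)}\gamma_\mu=(-1)^j(D-2j)Y^{(j)}$. We also need
\[
\slashed{\nn}\slashed k_1\slashed k_2\slashed{\nn}=2\slashed{\bm r}\slashed{\nn},\qquad
\langle\slashed{\bm v}\slashed{\nn}\slashed k_4\slashed k_3\rangle=\bm v\bm r',\qquad
\bm r=x\bm k_2-y\bm k_1,\quad \bm r'=\bar x\bm k_2-\bar y\bm k_1,
\]
where $\bm v$ is any transverse vector. The traces of the parts of highest rank are Gram
determinants.

For $X=V$ we have $\gamma_\mu Y\gamma_\mu=(2-D)Y+4Y^{(3)}$ and
\[
\langle Y_1Y_2\rangle=2\bm r\bm r',\qquad \langle Y_1^{(3)}Y_2^{(3)}\rangle=-\bm k_1\bm k_2 .
\]
For $X=T$ we have $\gamma_\mu Y\gamma_\mu=(D-4)Y+4Y^{(0)}-4Y^{(4)}$ and
\begin{gather*}
\langle Y_1Y_2\rangle=4(e\bm r)(e\bm r')-2\bm r\bm r',\qquad
Y_1^{(0)}Y_2^{(0)}=-(e\bm k_1)(e\bm k_2),\\
\langle Y_1^{(4)}Y_2^{(4)}\rangle=\bm k_1\bm k_2-(e\bm k_1)(e\bm k_2).
\end{gather*}
Under the integral, $(e\bm r)(e\bm r')$ may be replaced by $\bm r\bm r'/(D-2)$. Both cases
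then take the form
\begin{equation}\label{num}
\mathcal N_X=2\,\bm k_1\bm k_2+2c_X(\ep)\,\bm r\bm r'.
\end{equation}
At fixed $x,y$ the numerator is a quadratic form in the transverse momenta alone. For this
reason no reduction to scalar integrals is needed.

\paragraph{Integration of the exchange graph.} We assign Schwinger parameters
$\alpha_1,\dots,\alpha_4$ to $k_1,\dots,k_4$ and $\alpha_5$ to $q$. Put
$S_1=\alpha_1+\alpha_3+\alpha_5$, $S_2=\alpha_2+\alpha_4+\alpha_5$, and
$\mathcal U=S_1S_2-\alpha_5^2$. The Gaussian averages of $\bm k_1^2$, $\bm k_2^2$, and
$\bm k_1\bm k_2$ are $(1-\ep)/\mathcal U$ times $S_2$, $S_1$, and $\alpha_5$, respectively.

The fluctuations of $\nn k_{1,2}$ have no contractions with each other or with transverse
vectors. Hence $x$ and $y$ take their values at the stationary point, which lie in
$(0,1)$. By symmetry it suffices to consider $x<y$, where this condition is imposed by
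\[
\mathcal U\,\delta(\alpha_1x-\alpha_3\bar x-\alpha_5\Delta)\,
\delta(\alpha_4\bar y-\alpha_2y-\alpha_5\Delta).
\]
We integrate over $\alpha_1$ and $\alpha_4$ and introduce $b_1=\alpha_3\bar x$,
$b_2=\alpha_2y$, $b_3=\alpha_5\Delta$, and $b=b_1+b_2+b_3$. The exponential factor becomes
$e^{-b}$, and
\[
x\bar xS_1=b_1+\frac{y\bar x}{\Delta}b_3,\qquad
y\bar yS_2=b_2+\frac{y\bar x}{\Delta}b_3,\qquad
\mathcal U=\frac{b\,b_3+\bar z\,b_1b_2}{w\Delta}.
\]
In particular, $x\bar xS_1+y\bar yS_2-(x\bar y+y\bar x)\alpha_5=b$. The average of
\eqref{num} is therefore $2(1-\ep)(b_3/\Delta+c_Xb)/\mathcal U$, and the graph equals
\begin{equation}\label{kite}
\frac{2(1-\ep)\,z\,w^{-\ep}\Delta^{-s}}{\Gamma(\lambda)}
\int_0^\infty\!\dd b_1\dd b_2\dd b_3\;
\frac{b_3^{s-\ep}\,(b_3+c_X\Delta\,b)\,e^{-b}}{(b\,b_3+\bar z\,b_1b_2)^{2-\ep}}.
\end{equation}
The integral over the common scale gives $\Gamma(s+\ep)$. On the simplex $b=1$ we
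substitute $b_3=tb_1b_2$ and use the first of the standard representations
\begin{equation}\label{Q}
\mathcal Q_s(t)=t^{1+s}\int_0^1\frac{(b_1\bar b_1)^s\,\dd b_1}{(1+tb_1)^{1+s}}
=\int\frac{\dd\nu}{2\pi i}\,t^\nu\,\Gamma^2(\nu)\frac{\Gamma(1+s-\nu)}{\Gamma(1+s+\nu)},
\qquad 0<\Re\nu<1+\Re s .
\end{equation}
This produces the first term of \eqref{G} and completes the derivation of \eqref{bare}.

\subsection{Renormalization}

We first check that $G_X$ is analytic at $\ep=s=0$. Equation \eqref{Phie} can be written as
\[
\Delta\,\Phi_s^\ep=2w\int_{t=0}^{\infty}\mathcal Q_s(t)\;\dd\Bigl(\frac t{t+\bar z}\Bigr)^{1-\ep}.
\]
Fix a small $\delta>0$ and let $|s|<\delta/2$. The contour integral in \eqref{Q} gives
$\mathcal Q_s=O(t^{1-\delta})$ and $\mathcal Q_{s-1}=\B(s,s)\,t^s+O(t^\delta)$, with a
remainder analytic in $s$. Thus $\Phi_s^\ep$ and $s\Delta\Phi_{s-1}^\ep$ are analytic and
$O(\bar z^{-\delta})$. Since $\bar z\geqslant\Delta$, the first term of \eqref{G} has an
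integrable bound, and $G_X$ is analytic as a distribution. Moreover, $s\B(s,s)\to2$, so
\begin{equation}\label{res}
\lim_{s\to0}s\,\Delta\,\Phi^\ep_{s-1}=4w,\qquad
G_X(\ep,0)=2V_X(x,y;\ep)(y\bar y)^{1-\ep},\qquad G_X(0,u)=u\,\mathcal B_X(u).
\end{equation}

We now follow the usual large-$n_f$ procedure \cite{PP,Broadhurst}. One fermion loop with
its counterterm multiplies the gluon propagator by
\[
\frac A\ep\Bigl[1-\mathcal D(\ep)\Bigl(\frac{\mu^2}{q^2}\Bigr)^{\ep}\Bigr],\qquad
\mathcal D(\ep)=\frac{e^{\ep\gamma_E}h_1(\ep)}{\Gamma(1-\ep)}=1+\frac53\ep+\dots
\]
Differentiation with respect to $L$ removes the overall divergence. From the derivative of
\eqref{bare} we extract the common factor
$-\frac{N_c}{2\pi^2}e^{\ep(\gamma_E-L)}\Gamma(1+\ep)$ and define
\[
\mathcal F(\ep,s)=e^{\ep\gamma_E-sL}\,\mathcal D(\ep)^{s/\ep-1}\,
\frac{\Gamma(1+s+\ep)}{\Gamma(1+\ep)\Gamma(1+s-\ep)}\,G_X(\ep,s).
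\]
This function is analytic at the origin, with $\mathcal F(\ep,0)=G_X(\ep,0)/h_1(\ep)$ and
$\mathcal F(0,u)=e^{u(5/3-L)}u\mathcal B_X(u)$. The coefficient of $a_sC_FA^n$ is
\begin{multline}\label{sum}
\frac1{\ep^n}\sum_{k=0}^n(-1)^k\binom nk\frac{\mathcal F(\ep,(k+1)\ep)}{(k+1)\ep}\\
=\frac{\mathcal F(\ep,0)}{(n+1)\,\ep^{n+1}}
+(-\partial_u)^n\,\frac{\mathcal F(0,u)-\mathcal F(0,0)}{u}\bigg|_{u=0}+O(\ep).
\end{multline}
Indeed, $\sum_k(-1)^k\binom nk/(k+1)=1/(n+1)$, and the rest is the $n$th finite difference
of the analytic function $[\mathcal F(\ep,s)-\mathcal F(\ep,0)]/s$. The second term on the
right, multiplied by $-\frac12$, gives \eqref{GF1}.

The counterterm of the current is determined by the pole at $s=0$ of its one-loop vertex
function. In units of $1/[s\,\Gamma(1-\ep)]$ this pole has three contributions. Half of
the self-energy on each leg gives the last term of \eqref{V} at $a=\ep$. Emission from the
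current gives the second term, by \eqref{1loop}. In the exchange graph, the gluon Feynman
parameter $\alpha$ ranges over $(0,\omega)$ at fixed $x,y$, and
\[
\tfrac12\gamma_\mu\gamma_\nu\Gamma_X\gamma_\nu\gamma_\mu\int_0^\omega\alpha^{-\ep}\dd\alpha
=2c_X(\ep)\,\omega^{1-\ep}\,\Gamma_X .
\]
The residue is thus $V_X(x,y;\ep)$. Write $V_X(x,y;\ep)/h_1(\ep)=\sum_jU_j\ep^j$. The
identity \eqref{sum}, applied to the vertex function, shows that the
$\overline{\text{MS}}$ counterterm is $-\frac1{n+1}\sum_{j\leqslant n}U_j\ep^{j-n-1}$.

We insert this counterterm at each vertex of the one-loop graph and add the first term on
the right of \eqref{sum}. As $G_X$ is symmetric in $x$ and $y$, Eq.~\eqref{res} gives
\[
\frac1{n+1}\,\hat{\mathbf P}\sum_{j>n}U_j\,\ep^{j-n-1}(y\bar y)^{1-\ep}
\;\xrightarrow[\ep\to0]{}\;\frac{\hat{\mathbf P}\,[U_{n+1}\,y\bar y]}{n+1}.
\]
All poles have canceled. Multiplying by $-\frac12A^n$ and summing over $n$, we arrive at
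\eqref{GF2}.

\subsection{Fixed orders}

Let $K_u=2\int_1^\infty Q_u(\xi)\,\dd\xi/(\xi+\chi)$, so that
$\Phi_u=-(\chi^2-1)\partial_\chi K_u=-2z\partial_zK_u$, and put
$H_\pm=\frac12u^2(K_{u-1}\pm K_u)$. The Legendre functions satisfy
\[
(\xi\mp1)\,\partial_\xi(Q_{u-1}\pm Q_u)=-u\,(Q_{u-1}\mp Q_u),\qquad
(Q_{u-1}-Q_u)\big|_{\xi\to1}=1/u .
\]
For $\Re u>0$ we integrate by parts with
$(\chi\pm1)/(\xi+\chi)^2=\partial_\xi[(\xi\mp1)/(\xi+\chi)]$ and obtain
\begin{equation}\label{sys}
\partial_zH_+=-\frac u{\bar z}H_-,\qquad \partial_zH_-=\frac uz-\frac{u}{z\bar z}H_+ .
\end{equation}
Consequently,
\begin{equation}\label{PhiH}
\Phi_u=\frac2u\left[1-\frac{H_+-zH_-}{\bar z}\right],\qquad
\Phi_{u-1}=\frac2u\left[\frac{H_++zH_-}{\bar z}-1\right].
\end{equation}
Regularity at $z=0$ requires $H_+(0)=1$, that is, $K_{u-1}+K_u=2/u^2$ at this point. Since
$K_u\to0$ for $u\to+\infty$, it follows that
\begin{equation}\label{phi}
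K_u\big|_{z=0}=\phi(u)\equiv2\sum_{k\geqslant1}\frac{(-1)^{k-1}}{(k+u)^2},\qquad
H_-(0)=1-u^2\phi(u).
\end{equation}

The system \eqref{sys} is solved by iteration in $u$. The coefficient of $u^k$ in $H_\pm$
is a combination of harmonic polylogarithms $\mathrm H_{\bm\mu}(z)$ \cite{RV} and zeta
values of uniform weight $k$. Hence $\dot\Pi^X_n(x,y;L)$ has weight at most $n+1$. The
terms needed through four loops ($n=2$) are
\begin{align*}
H_+&=\bar z^u+u^3\bigl[(\Li_2z-\zeta_2)\ln\bar z+2\,\mathrm H_{2,1}(z)\bigr]+O(u^4),\\
H_-&=\bar z^u+u^2(\Li_2z-\zeta_2)+u^3\bigl[3\zeta_3-\mathrm H_{2,1}(z)\bigr]+O(u^4).
\end{align*}
For instance, at $x\ne y$ and with $\ell=L-\frac53+\ln\Delta$,
\begin{align*}
\dot\Pi_0^T&=\ln\bar z+\frac{w}{\Delta}\,(2L+2\ln\Delta+\ln z),\\
\dot\Pi_1^T&=\ell\ln\bar z-\frac12\ln^2\bar z-w+\frac w\Delta\left[\ell^2+\Li_2z-\zeta_2+\frac13
-\frac56\ln z-\frac14\ln^2\frac xy-\frac14\ln^2\frac{\bar x}{\bar y}\right].
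\end{align*}
The explicit $\delta(x-y)$ terms of \eqref{B} and \eqref{V} contribute
$\frac12x\bar x\,[-\frac{397}{36}+\frac{19}6\ln(x\bar x)-\frac12\ln^2x-\frac12\ln^2\bar x]$
to $\dot\Pi^T_1$ at $L=0$. These expressions agree with Eqs.~(2.13) and (3.5) of
\cite{MV21}, where the tensor correlator is normalized to $-2$ times ours. In the vector
channel, the $L^3$ and $L^2$ terms of $\Pi_1^V$ at $x\neq y$ agree with Eqs.~(3.3b) and
(3.3c) of that paper.

\section{Mellin moments}\label{sec:mom}

Inserting the contour integral \eqref{Q} into \eqref{Phie} at $\ep=0$, we get
\begin{equation}\label{MB}
\Phi_u=2z\int\frac{\dd\nu}{2\pi i}\,\bar z^{\nu-1}\frac{\pi\nu}{\sin\pi\nu}\,
\Gamma^2(\nu)\frac{\Gamma(1+u-\nu)}{\Gamma(1+u+\nu)},\qquad 0<\Re\nu<\min(1,1+\Re u).
\end{equation}
For noninteger $u$, the residues on the right sum to
\begin{equation}\label{hyp}
\Phi_u=\frac{2z}{u(1+u)}\,{}_3F_2\!\left(\begin{matrix}1,\,1,\,2\\1-u,\,2+u\end{matrix}\,\Big|\,\bar z\right)
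-2\kappa_u\,z\,\bar z^u\,{}_2F_1\!\left(\begin{matrix}1+u,\,2+u\\2+2u\end{matrix}\,\Big|\,\bar z\right),
\end{equation}
where $\kappa_u=\pi(1+u)\B(1+u,1+u)/\sin\pi u$. In this section we calculate at $-1<u<0$
and continue the results analytically.

\subsection{The one-fold moment $\Pi^X_n(x,\ul0;L)$}

The plus distribution in \eqref{B} is symmetric and integrates to zero over $y$. All that
is needed in either channel is therefore
\begin{gather}
E_u(x,\ul0)=x\bar x\left[\Psi_u(x)+\Psi_u(\bar x)-4\,\frac{1+u}{1-u}\,
\frac{\pi^2\cos\pi u}{\sin^2\pi u}\right],\label{Ex0}\\
\Psi_u(x)=\frac{2x^{-u}}{u^2(1-u)^2}\,{}_3F_2\!\left(\begin{matrix}1,\,2,\,-u\\1-u,\,2-u\end{matrix}\,\Big|\,x\right)
=-\frac2{u(1-u)}\sum_{k\geqslant0}\frac{\rho_{k+1}\,x^{k-u}}{k-u},\qquad
\rho_k=\frac{k!}{(1-u)_k}.\label{Psi}
\end{gather}

To prove \eqref{Ex0}, note that \eqref{sys} and \eqref{PhiH} imply
$\partial_\chi\Phi_u=\bar z-u(1+u)K_u$. In the variable $v=w/\Delta=(\chi-1)/2$ this leads to
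\begin{equation}\label{ode}
v(1+v)\,\partial_v^2\Phi_u-u(1+u)\,\Phi_u=-\frac{2v}{1+v}.
\end{equation}
For $y>x$ we have $\Delta=x\bar x/(v+x)$. Hence $\int_x^1E_u\dd y=x\bar x\,I(x)$ with
\[
I(x)=(x\bar x)^{-u}\int_0^\infty(v+x)^{u-2}\,\Phi_u\,\dd v,\qquad I(1)=0 .
\]
We multiply \eqref{ode} by $(v+x)^{u-1}$ and integrate by parts twice, using
$v(1+v)=(v+x)^2+(\bar x-x)(v+x)-x\bar x$. There is no boundary term at $v=0$. At infinity
$\Phi_u\simeq-2\kappa_uv^{-u}$ by \eqref{hyp}, and the boundary term is $2(1+2u)\kappa_u$.
The outcome is
\begin{align*}
(1-u)(x\bar x)^{1+u}I'(x)+2(1+2u)\kappa_u
&=-2\int_0^\infty\frac{v\,(v+x)^{u-1}}{1+v}\,\dd v\\
&=\frac{2x^{1+u}}{u(1-u)}\,{}_2F_1(1,2;2-u;\bar x).
\end{align*}
Therefore $I(x)=\Psi_u(\bar x)+2(1+2u)\kappa_u\B_{\bar x}(-u,-u)/(1-u)$. The region $y<x$
adds $x\bar xI(\bar x)$, and the two incomplete beta functions combine into $\B(-u,-u)$.
The identity $(1+2u)\B(1+u,1+u)\B(-u,-u)=-2\pi\cot\pi u$ then gives \eqref{Ex0}.

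For $X=T$, Eqs.~\eqref{GF1}--\eqref{B} and \eqref{Ex0} provide the perturbative part of
the SR for the $\rho_\perp$ DA at every order $a_s(a_s\beta_0)^n$. The cases $n=0$ and
$n=1$ were calculated in \cite{BB} and \cite{MV21}. For $X=V$ the series \eqref{Psi} gives
\begin{multline*}
-\frac12\mathcal B_V(x,\ul0;u)=\frac{x\bar x}{(1-u)(2-u)}\Biggl\{\frac{4\pi^2\cos\pi u}{\sin^2\pi u}\\
+\sum_{k\geqslant0}\rho_k\,\frac{(2-u)k+2-2u+u^2}{u\,(k-u)(k+1-u)}\,
\bigl(x^{k-u}+\bar x^{k-u}\bigr)\Biggr\}.
\end{multline*}
Up to the factor $e^{A(L-5/3)}$, this is the exponential generating function of
\cite{MV23a} at $A=-u$. To see this, expand the incomplete beta function there by
$A\B_x(A,1-A)=x^A\bar x^{1-A}\sum_k\rho_kx^k$. The ordinary generating function of
\cite{MV23a} follows from \eqref{GF2}, because $\int_0^1V_V(y,x;a)\,\dd y=0$.

\subsection{The two-fold moments $\Pi^X_n(\ul N,\ul M;L)$}

For all integers $N,M\geqslant0$,
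\begin{multline}\label{ENM}
E_u(\ul N,\ul M)=\frac{2}{1-u}\,\frac{(2-u)_{N+M}}{(2-u)_N(2-u)_M}\\
\times\left\{\B(N+2,M+2)\left[(1+u)\,\Omega(u)+\frac2{u^2}\right]+\frac{R_{NM}+R_{MN}}u\right\},
\end{multline}
where $\Omega(u)=\phi(u)-\phi(-u)$ and
\begin{equation}\label{tau}
R_{NM}=\sum_{j=0}^{M+1}(-1)^j\binom{M+1}j\frac{\tau_{N+2+j}}{N+2+j},\qquad
\tau_m=\frac{(m-2)!}{(-u)_{m-1}}\sum_{i=0}^{m-2}\frac{(-u)_i}{i!\,(i+1-u)} .
\end{equation}
The last two terms of \eqref{B} reduce to beta integrals, so that
\begin{align}
\mathcal B_X(\ul N,\ul M;u)={}&E_u(\ul N,\ul M)+\delta_{XV}E_{u-1}(\ul N,\ul M)\notag\\
&-\frac4u\,\B(N+M+2-u,2)\sum_{i=0}^{N-1}\sum_{j=0}^{M-1}\B(i+j+2,2-u)\notag\\
&-\frac{2\,[\B(N+M+2-u,2)+\B(N+M+2,2-u)]}{u(1-u)(2-u)} .\label{BNM}
\end{align}
We have $\Omega(u-1)=2/u^2-2/(1-u)^2-\Omega(u)$. Thus every moment of $\mathcal B_X$ has the
form $r_1(u)\,\Omega(u)+r_0(u)$ with explicit rational functions $r_{0,1}$.

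The proof of \eqref{ENM} has two steps. First, we trade $y$ for $r=y\bar x/(x\bar y)$, the
only variable on which $\Phi_u$ depends. With $\alpha=2-u$,
\[
y=\frac{rx}{\bar x+rx},\qquad
\Delta^{-u}\dd y=\frac{(x\bar x)^{\alpha-1}}{(\bar x+rx)^{\alpha}}\,|1-r|^{-u}\dd r .
\]
Apart from the factor $|1-r|^{-u}\Phi_u$, the $x$-integrals with weights $x^Ny^M$ and
$x^N\bar x^M$ are, respectively,
\begin{gather*}
\B(N+M+\alpha,\alpha)\,r^M\,{}_2F_1(M+\alpha,N+M+\alpha;N+M+2\alpha;1-r),\\
\B(N+\alpha,M+\alpha)\;{}_2F_1(N+\alpha,\alpha;N+M+2\alpha;1-r).
\end{gather*}
By Euler's transformation their ratio is independent of $r$. Hence
\begin{equation}\label{red}
E_u(\ul N,\ul M)=\frac{(2-u)_{N+M}}{(2-u)_N(2-u)_M}\int_0^1x^N\bar x^M\,E_u(x,\ul0)\,\dd x .
\end{equation}

Second, we define $\tau_m=\sum_{k\geqslant0}\rho_{k+1}/(k+m-u)$ for all $m\geqslant0$. Then
\eqref{Psi} gives
\begin{equation}\label{Psim}
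\int_0^1x^{m-1}\Psi_u(x)\,\dd x=\frac{2(\tau_m-\tau_0)}{u(1-u)\,m}.
\end{equation}
Summing the identity
$[(m-1-u)\rho_k-(m-1)\rho_{k+1}]/(k+m-u)=\rho_k-\rho_{k+1}$ over $k\geqslant0$, we find
\[
(m-1-u)\,\tau_{m+1}=(m-1)\,\tau_m+\frac1{m-u}.
\]
At $m=1$ this fixes $\tau_2=-1/[u(1-u)]$, and the formula for $\tau_m$ in \eqref{tau}
follows by induction. At $m=0$ it gives $\tau_0=(1+u)\tau_1-1/u$. Since
$\rho_{k+1}=\rho_k[1+u/(k+1-u)]$,
\[
\tau_1=\frac1{1-u}+\tau_2+u\sum_{k\geqslant0}\frac{\rho_k}{(k+1-u)^2}=-\frac1u+u\,\phi(-u).
\]
To identify the last sum, undo the substitution $b_3=tb_1b_2$ in $K_{-u}|_{z=0}=\phi(-u)$.
The result is the integral of $b_3^{-u}/(\bar b_1\bar b_2)$ over the simplex, and expanding
$1/\bar b_1$ reproduces the sum term by term. Finally, we insert \eqref{Ex0} and
\eqref{Psim} into \eqref{red} and use
$\pi^2\cos\pi u/\sin^2\pi u=u^{-2}-\frac12[\phi(u)+\phi(-u)]$. This proves \eqref{ENM}.

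The lowest case is
\begin{equation}\label{E00}
E_u(\ul0,\ul0)=\frac{(1+u)\,\Omega(u)}{3(1-u)}+\frac{2(3-u)}{3(1-u)^3(2-u)},\qquad
\mathcal B_V(\ul0,\ul0;u)=\frac{2\,[\phi(u)-\phi(2-u)]}{3(1-u)(2-u)} .
\end{equation}
The second expression is the known Borel image of the Adler function
\cite{Broadhurst,Beneke}.

\section{Renormalons}\label{sec:ren}

\subsection{Infrared poles}

At fixed $x\ne y$, Eqs.~\eqref{B} and \eqref{E} show that $\mathcal B_X$ is holomorphic for
$\Re u>0$. \emph{There are no infrared renormalons off the diagonal.} Furthermore, $\Phi_u$
is bounded as $u\to+\infty$, because $Q_u(\xi)$ is positive and decreases with $u$. The
Borel integral of \eqref{GF1} with weight $e^{-u/(a_s\beta_0)}$ therefore converges without
any prescription if
\begin{equation}
|x-y|\,(-p^2)>e^{5/3}\Lambda^2,\qquad \Lambda^2=\mu^2e^{-1/(a_s\beta_0)} .
\end{equation}

Poles do appear after integration across the diagonal. Let $\mathcal B_X[f,g;u]$ be the
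value of \eqref{B} on polynomials $f(x)g(y)$; it is meromorphic in $u$ by \eqref{BNM}. We
claim that it is regular at $u=1$ and that
\begin{equation}\label{u2}
\lim_{u\to2}(2-u)\,\mathcal B_X[f,g;u]=\frac{f(0)g(0)+f(1)g(1)}2
-2\int_0^1x\bar x\,f'g'\,\dd x-2\delta_{XT}\int_0^1fg\,\dd x .
\end{equation}

Near $u=1$ we move the contour in \eqref{MB} to $\Re\nu=\frac32$ and get
$\Phi_u=2/[u(1+u)]+O(\bar z^{1/2})$. The remainder, multiplied by $\Delta^{-u}$, is
integrable over the square. Hence $E_u\simeq2\delta(x-y)/(1-u)$. This pole cancels against
the last term of \eqref{B}, and the other two terms are regular.

Near $u=2$, the term $E_{u-1}$ contributes $2\delta_{XV}\int fg$ to \eqref{u2}, by the pole
just found. The plus distribution equals
$-\frac4u\iint_{x<y}w\Delta^{-1-u}[f(x)-f(y)][g(x)-g(y)]$ and contributes
$-2\int x\bar xf'g'$.

It remains to treat the sum of $E_u$ and the last term of \eqref{B}. Put
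$F=\frac12\hat{\mathbf P}[f(x)g(y)]$ and $F_c=\frac12[F(0,0)+F(1,1)]$. Write $F$ as a
linear function of $x+y$ plus a polynomial $F_0$ that vanishes at $(0,0)$ and $(1,1)$. By
the symmetry $(x,y)\to(\bar x,\bar y)$, the linear function may be replaced by the constant
$F_c$. According to \eqref{BNM} and \eqref{E00}, its double pole cancels and its
contribution is $-F_c$.

For $F_0=O(w+\Delta)$ we move the contour to $\Re\nu=\frac52$. This gives
$\Phi_u=m_0(u)+m_1(u)\bar z+O(\bar z^{3/2})$ with $m_1(2)=-\frac12$, and the remainder again
produces no pole. The $m_0$ term is proportional to
$\int_0^1\Delta^{-u}\mathsf p(\Delta)\dd\Delta$, where $\mathsf p$ is a polynomial with
$\mathsf p'(0)=-\frac12[F_0(0,0)+F_0(1,1)]=0$. It is thus regular at $u=2$. The $m_1$ term
and the last term of \eqref{B} contribute
\[
-\int_0^1\frac{F_0(x,x)}{x\bar x}\,\dd x+\int_0^1F_0(x,x)\Bigl(\frac1{x\bar x}-2\Bigr)\dd x
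=2F_c-2\int_0^1fg\,\dd x .
\]
The sum of all these pieces is \eqref{u2}.

The cancellation at $u=1$ reflects the absence of a gauge-invariant operator of dimension
two. For $f=(2x-1)^N$ with even $N$ and $g=1$, the right-hand side of \eqref{u2} is $1$ for
$X=V$ and $(N-1)/(N+1)$ for $X=T$. These are the relative coefficients of the gluon
condensate in the SR for DA moments \cite{CZ,BB}.

\subsection{Ultraviolet poles and large orders}

Consider the solution of \eqref{sys} with $H_\pm(0)=1$. Its Taylor coefficients in $z$ obey
\[
kH_{+,k}=-u\sum_{j<k}H_{-,j},\qquad kH_{-,k}=-u\sum_{j\leqslant k}H_{+,j}\qquad(k\geqslant1).
\]
They are polynomials in $u$ and, for bounded $u$, grow at most as a power of $k$. This
solution is therefore entire in $u$ for $|z|<1$. The actual solution differs from it by a
solution of the homogeneous system. The corresponding part of $K_u$ satisfies Legendre's
equation and is regular at $\chi=1$, so by \eqref{phi} it equals $\phi(u)P_u(\chi)$. Thus
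\begin{equation}\label{UV}
\Phi_u=-\phi(u)\,(\chi^2-1)\,P_u'(\chi)+(\text{an entire function of }u).
\end{equation}
This formula fixes the principal parts of all ultraviolet renormalons. Using
$P_{-k}=P_{k-1}$ and $\chi^2-1=4x\bar xy\bar y/\Delta^2$, together with \eqref{res}, we
obtain the leading singularities
\begin{equation}
E_u\simeq\frac{4w}{1+u}\quad(u\to-1),\qquad
E_u\simeq\frac{8(-1)^k}{(k+u)^2}\,x\bar x\,y\bar y\,\Delta^{k-2}P'_{k-1}(\chi)\quad(u\to-k,\ k\geqslant2).
\end{equation}
By \eqref{hyp} and regularity at $z=0$, $E_u$ is bounded uniformly in $x$ and $y$ on small
circles around these poles. The expansions can thus be integrated with polynomials.

The only singularity of \eqref{GF1} in the disk $|u|<2$ is the pole at $u=-1$, while
\eqref{GF2} has a nonzero radius of convergence. Consequently,
\begin{equation}\label{large}
\lim_{n\to\infty}\frac{\dot\Pi_n^V(x,y;L)}{(n+1)!}=-4\,e^{L-5/3}\,x\bar x\,y\bar y,\qquad
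\lim_{n\to\infty}\frac{\dot\Pi_n^T(x,y;L)}{n!}=-2\,e^{L-5/3}\min(x\bar y,y\bar x),
\end{equation}
both at fixed $x\ne y$ and for all moments with integer $N,M\geqslant0$. The vector limit
is proportional to the product of two asymptotic DAs. By the orthogonality of the
polynomials $C_N^{3/2}(2x-1)$, the $(n+1)!$ growth is absent from every two-fold Gegenbauer
moment except the lowest one, the Adler function.

\section{Conclusion}

Equations \eqref{GF1}--\eqref{V} give the $L$-dependent part of the correlator of two
nonlocal vector or tensor currents at order $a_s^{n+1}n_f^n$, for all $n$ and with both
Bjorken fractions retained. They contain the one-variable result of \cite{MV23a} and extend
the vector and tensor results of \cite{MV21} to chains of any length. All two-fold moments
of the Borel image are expressed through rational functions and the one transcendental
function that already occurs in the Adler function. The infrared renormalons are confined
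to $x=y$ and begin at $u=2$, and the large-order behavior is given by \eqref{large}.

These results are exact for the leading power of $n_f$. Their use in full QCD, for example
in the SR for the $\rho_\perp$ DA or in diagonal SR for Gegenbauer moments, relies on the
approximation $A\to-a_s\beta_0$.

\end{document}
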